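\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Ultraspherical polynomials]{A short proof of Krasikov's bound for ultraspherical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krasikov established a strong form of the Erd\'elyi--Magnus--Nevai conjecture
for the orthonormal ultraspherical polynomials, namely
\[
\max_{x\in[-1,1]}(1-x^2)^{\alpha+\frac12}
\left({\bf P}_k^{(\alpha,\alpha)}(x)\right)^2
<\mu\,\alpha^{1/3}\left(1+\frac{\alpha}{k}\right)^{1/6}
\]
for $k\ge6$ and $\alpha\ge\frac{1+\sqrt2}{4}$, where $\mu=\frac{10}{7}$ if $k$
is even and $\mu=22$ if $k$ is odd. We give a short proof of this inequality
with $\mu=\frac{10}{7}$ for all $k\ge1$ and $\alpha>\frac12$. It uses the
differential equation, the normalization and the Cauchy--Schwarz inequality.
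It treats both parities at once and needs no computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

We write ${\bf P}_k^{(\alpha,\beta)}$ for the Jacobi polynomial of degree $k$
that is orthonormal on $[-1,1]$ with the weight $(1-x)^\alpha(1+x)^\beta$, and
put
\[
M_k^{\alpha,\beta}(x)=(1-x)^{\alpha+\frac12}(1+x)^{\beta+\frac12}
\left({\bf P}_k^{(\alpha,\beta)}(x)\right)^2,\qquad
\mathcal M_k^{\alpha,\beta}=\max_{|x|\le1}M_k^{\alpha,\beta}(x).
\]
For fixed parameters and large $k$, the function $M_k^{\alpha,\beta}$
oscillates in the bulk of the interval between $0$ and about $2/\pi$
\cite{szego}. When the parameters grow, high peaks appear near the extreme
zeros, and the problem is to bound these peaks uniformly.

If $\alpha=\beta$, a single superscript is used. In this case we also need the
damped function
\[
M_k^\alpha(x,c)=\sqrt{c^2-x^2}\,(1-x^2)^\alpha
\left({\bf P}_k^{(\alpha,\alpha)}(x)\right)^2,\qquad
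\mathcal M_k^\alpha(c)=\max_{|x|\le c}M_k^\alpha(x,c),
\]
where $0<c\le1$. This notation is taken from \cite{krasult}.

For $|\alpha|,|\beta|<\frac12$, bounds of the form $2/\pi+O(1/k)$ are due to
Lorch \cite{lorch} in the ultraspherical case and to Chow, Gatteschi and Wong
\cite{chow} in general. In the whole range $\alpha,\beta\ge-\frac12$,
Erd\'elyi, Magnus and Nevai \cite{erdel} obtained
$\mathcal M_k^{\alpha,\beta}\le\frac{2e}{\pi}\big(2+\sqrt{\alpha^2+\beta^2}\big)$,
and conjectured that
\[
\mathcal M_k^{\alpha,\beta}
=O\left(\max\left\{1,(\alpha^2+\beta^2)^{1/4}\right\}\right).
\]

Krasikov \cite{krasjac} proposed a sharper conjecture that takes the degree
into account. He proved it in \cite[Theorem 1]{krasult} for $k\ge6$ and
$\alpha=\beta\ge\frac{1+\sqrt2}{4}$, in the form
\begin{equation}\label{eqkr}
\mathcal M_k^{\alpha,\beta}<\mu\,\alpha^{1/3}\left(1+\frac\alpha k\right)^{1/6},
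\end{equation}
with $\mu=\frac{10}{7}$ for even $k$ and $\mu=22$ for odd $k$. In
\cite{krasup} he obtained \eqref{eqkr} with $\mu=3$ for $k\ge6$ and
$\alpha\ge\beta\ge\frac{1+\sqrt2}{4}$. Both proofs involve discriminants found
by computer, and both rely on a theorem of \cite{krasjac} about the position of
the extreme maxima. Recently Bai and Li \cite{baili} settled the two
conjectures for all $\alpha,\beta\ge-\frac12$; their argument takes the bound
of \cite{krasup} as its starting point. Related uniform estimates, with
unspecified constants, can be found in \cite{ccm}.

The purpose of this note is to prove the following statement directly. Since
$\frac{1+\sqrt2}{4}>\frac12$, it contains \cite[Theorem 1]{krasult}.

\begin{theorem}\label{thmain}
Let $k\ge1$ and $\alpha>\frac12$. Then
\[
\mathcal M_k^\alpha<\frac{10}{7}\,\alpha^{1/3}\left(1+\frac\alpha k\right)^{1/6}.
\]
\end{theorem}

From now on $k\ge1$, $\alpha>\frac12$, and
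\begin{equation}\label{eqpar}
N=k+\alpha+\tfrac12,\qquad a=\sqrt{\alpha^2-\tfrac14},\qquad
m=\sqrt{N^2-a^2},\qquad d=\frac mN .
\end{equation}
The points $\pm d$ are the turning points of the differential equation
\eqref{eqode} below, written in the variable $x$. Theorem \ref{thmain} is
obtained by combining two estimates. One keeps the maxima of $M_k^\alpha$ away
from $\pm d$, and the other bounds the damped function between these points.

\begin{theorem}\label{thloc}
If $M_k^\alpha$ has a local maximum at $x$, then $|x|<d$ and
\[
\frac{1-x^2}{d^2-x^2}\le\frac1{d^2}+\left(\frac ad\right)^{2/3}.
\]
\end{theorem}

\begin{theorem}\label{thenv}
We have $\mathcal M_k^\alpha(d)<\dfrac{4\sqrt2}{7}$.
\end{theorem}

This division into two parts is Krasikov's, and so is the idea of applying
Sonin's function to a damped polynomial \cite{krasult,krasup}; see also
\cite{krasosc}. The simplification lies in how the two parts are proved. Both
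come from one classical identity containing an arbitrary multiplier. The
constant multiplier gives Theorem \ref{thloc} in a few lines, in place of the
localization theorem of \cite{krasjac}. Damping exactly at the turning points
reduces the monotonicity of Sonin's function to the sign of a third derivative,
which can be seen by inspection. Finally, two trigonometric multipliers bound
the value of Sonin's function at the origin, whatever the parity of $k$.

Section \ref{secprel} contains the identity. Theorems \ref{thloc} and
\ref{thenv} are proved in Sections \ref{secloc} and \ref{secenv}, and Theorem
\ref{thmain} in Section \ref{secmain}. A closing remark recovers the other
result of \cite{krasult}, its equioscillation bound.

\section{Preliminaries}\label{secprel}

Put $x=\sin t$, $|t|<\pi/2$, and
\[
u(t)=(\cos t)^{\alpha+\frac12}\,{\bf P}_k^{(\alpha,\alpha)}(\sin t),
\qquad\text{so that}\quad u(t)^2=M_k^\alpha(x).
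\]
The ultraspherical equation in normal form \cite[(4.7.11)]{szego} reads
\begin{equation}\label{eqode}
u''+qu=0,\qquad
q(t)=N^2-\frac{a^2}{\cos^2t}=m^2-a^2\tan^2t=N^2\,\frac{d^2-x^2}{1-x^2}.
\end{equation}
Since $u$ is even or odd, it suffices to consider $t\ge0$, and we have
\begin{equation}\label{eqnorm}
u(0)u'(0)=0,\qquad \int_0^{\pi/2}u^2\,dt=\frac12 .
\end{equation}
Since $\alpha>\frac12$, the functions $u$, $u'$ and $qu^2$ tend to zero as
$t\to\pi/2$. We also note that
\begin{equation}\label{eqm}
m^2=k^2+(2k+1)\left(\alpha+\tfrac12\right)>\max\{4,\,k\alpha\}.
\end{equation}

Let $E=u'^2+qu^2$, and for a function $F$ of class $C^3$ define
\[
W_F=FE-F'uu'+\tfrac12F''u^2,\qquad LF=q'F+2qF'+\tfrac12F''' .
\]

\begin{lemma}\label{lemid}
Wherever $F$ is defined in $[0,\pi/2)$, we have $W_F'=(LF)\,u^2$. If
$F\in C^3[0,\pi/2]$, then
\begin{equation}\label{eqid}
W_F(s)=-\int_s^{\pi/2}(LF)\,u^2\,dt,\qquad 0\le s<\frac\pi2 .
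\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqode}, $E'=q'u^2$ and $(uu')'=E-2qu^2$. Hence
\[
W_F'=F'E+Fq'u^2-F''uu'-F'(E-2qu^2)+\tfrac12F'''u^2+F''uu'=(LF)\,u^2 .
\]
If $F\in C^3[0,\pi/2]$, then $W_F(t)\to0$ as $t\to\pi/2$, and \eqref{eqid}
follows.
\end{proof}

The lemma is well known. It is the Lagrange identity for Appell's third order
equation $L(u^2)=0$, and its integrated versions are the hypervirial relations
of quantum mechanics \cite{hirsch}.

\section{Proof of Theorem \ref{thloc}}\label{secloc}

Let $x=\sin s$, $0\le s<\pi/2$, be a point of local maximum of $M_k^\alpha$.
Then $u'(s)=0$. Put $I=\int_s^{\pi/2}u^2\,dt>0$. The function
$-q'=2a^2\tan t\,(1+\tan^2t)$ is nonnegative and increasing on $[0,\pi/2)$, so
\eqref{eqid} with $F=1$ gives
\begin{equation}\label{eqlow}
q(s)u(s)^2=\int_s^{\pi/2}|q'|\,u^2\,dt>|q'(s)|\,I .
\end{equation}
In particular $q(s)>0$, that is, $x<d$.

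Integration by parts shows that
$\int_s^{\pi/2}u'^2\,dt=\int_s^{\pi/2}qu^2\,dt\le q(s)I$. Therefore, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{equp}
u(s)^2=-2\int_s^{\pi/2}uu'\,dt\le2\sqrt{q(s)}\,I .
\end{equation}
Comparing \eqref{eqlow} and \eqref{equp}, we get $|q'(s)|\le2q(s)^{3/2}$.

It remains to rewrite this inequality. Let $y=\tan s$. As $q(s)>0$, we have
$1>a^2y^2/m^2$, whence $1+y^2>y^2/d^2$ and
\[
q(s)^{3/2}\ge a^2y(1+y^2)\ge\frac{a^2y^3}{d^2}.
\]
Thus $y^2\le(d/a)^{4/3}q(s)$, and
\[
m^2=q(s)+a^2y^2\le\left(1+a^{2/3}d^{4/3}\right)q(s).
\]
Dividing by $d^2q(s)$ and using \eqref{eqode}, we arrive at
\begin{equation}\label{eqloc}
\frac{1-x^2}{d^2-x^2}=\frac{N^2}{q(s)}\le\frac1{d^2}+\left(\frac ad\right)^{2/3}.
\end{equation}
This proves the theorem. \qed

\section{Proof of Theorem \ref{thenv}}\label{secenv}

By \eqref{eqode}, $\sqrt{q(t)}\,u(t)^2=N\,M_k^\alpha(x,d)$ for $|x|<d$. The
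theorem therefore follows from the next two lemmas.

\begin{lemma}\label{lemson}
On the interval $0\le t<\arcsin d$ we have $\sqrt q\,u^2\le E(0)/m$.
\end{lemma}

\begin{proof}
Take the multiplier $f=q^{-1/2}$. Since
\[
f'=a^2\tan t\,(1+\tan^2t)\,f^3,\qquad(\tan t)'=1+\tan^2t,
\]
every derivative of $f$ is a polynomial in $f$ and $\tan t$ with nonnegative
coefficients. In particular $f''\ge0$ and $f'''\ge0$. Set
\[
B=1+\tfrac12ff''-\tfrac14f'^2 .
\]
Then $B'=\frac12ff'''\ge0$. As $f'(0)=0$, it follows that $B\ge B(0)\ge1$.

Completing the square and using $fq=1/f$, we find
\begin{equation}\label{eqsq}
W_f=B\,\frac{u^2}{f}+f\left(u'-\frac{f'}{2f}\,u\right)^2 .
\end{equation}
Since $q'f+2qf'=0$, Lemma \ref{lemid} and \eqref{eqsq} give
\[
W_f'=\tfrac12f'''u^2=B'\,\frac{u^2}{f}\le\frac{B'}{B}\,W_f .
\]
So $W_f/B$ is nonincreasing. By \eqref{eqsq} again, and $f(0)=1/m$,
\[
\sqrt q\,u^2\le\frac{W_f}{B}\le\frac{W_f(0)}{B(0)}
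=m\,u(0)^2+\frac{u'(0)^2}{mB(0)}\le\frac{E(0)}{m}. \qedhere
\]
\end{proof}

\begin{remark}
The quotient $W_f/B$ is Sonin's function \cite[Sec.~7.31]{szego} of
$q^{1/4}u$ in the Liouville variable $\int\sqrt q\,dt$. The use of sign
conditions on higher derivatives of $q$ to obtain monotonicity properties of
solutions is an old idea; see \cite{hartman,lorchszego}.
\end{remark}

\begin{lemma}\label{lemzero}
We have $E(0)<\dfrac{4\sqrt2}{7}\,Nm$.
\end{lemma}

\begin{proof}
From $q=N^2-a^2/\cos^2t$ and $q'=-2a^2\sin t/\cos^3t$ we compute
\[
L(\sin t\cos t)=2(N^2-1)\cos2t-2a^2,\qquad
L(\cos t)=-\left(2N^2-\tfrac12\right)\sin t .
\]
We apply \eqref{eqid} with $s=0$ to these two multipliers. For the first one
$W_F(0)=-u(0)u'(0)=0$, so \eqref{eqnorm} gives
$\int_0^{\pi/2}u^2\cos2t\,dt=a^2/(2N^2-2)$. Equivalently,
\begin{equation}\label{eqmom}
\int_0^{\pi/2}u^2\sin^2t\,dt=\frac14\left(1-\frac{a^2}{N^2-1}\right)<\frac{d^2}{4}.
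\end{equation}
For the second one, the Cauchy--Schwarz inequality, \eqref{eqnorm} and
\eqref{eqmom} yield
\[
E(0)-\tfrac12u(0)^2=\left(2N^2-\tfrac12\right)\int_0^{\pi/2}u^2\sin t\,dt
<2N^2\cdot\frac1{\sqrt2}\cdot\frac d2=\frac{Nm}{\sqrt2}.
\]
By \eqref{eqm}, $u(0)^2\le E(0)/m^2\le E(0)/4$. Hence
$\frac78E(0)<Nm/\sqrt2$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{secmain}

Let $x$ be a point at which $M_k^\alpha$ attains its maximum. By Theorems
\ref{thloc} and \ref{thenv},
\[
\mathcal M_k^\alpha=M_k^\alpha(x,d)\,\sqrt{\frac{1-x^2}{d^2-x^2}}
<\frac{4\sqrt2}{7}\,\sqrt{\frac1{d^2}+\left(\frac ad\right)^{2/3}} .
\]
Put $\rho=1+\alpha/k$. From $a<\alpha$ and \eqref{eqm} we get
$d^{-2}=1+a^2/m^2<\rho$. Moreover, $\rho/\alpha=1/\alpha+1/k<3$. Consequently
\[
\frac1{d^2}+\left(\frac ad\right)^{2/3}<\rho+\alpha^{2/3}\rho^{1/3}
<\left(3^{2/3}+1\right)\alpha^{2/3}\rho^{1/3}
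<\frac{25}{8}\,\alpha^{2/3}\rho^{1/3},
\]
where the last step holds because $9<(17/8)^3$. Since
$\frac{4\sqrt2}{7}\sqrt{\frac{25}{8}}=\frac{10}{7}$, the theorem follows. \qed

\begin{remark}
The same estimates give Theorem 3 of \cite{krasult}, which was not used above.
With $\delta^2=1-a^2/(N^2-1)$, that theorem asserts that the local maxima of
$M_k^\alpha$ lie in $(-\delta,\delta)$, and that
\[
\mathcal M_k^\alpha(\delta)<
\begin{cases}
\frac2\pi\left(1+\frac1{8(k+\alpha)^2}\right), & k\ge2\ \text{even},\\[4pt]
\frac{230}{\pi}, & k\ge3\ \text{odd}.
\end{cases}
\]

At a local maximum $x=\sin s$, inequality \eqref{eqloc} and the bounds $a<N$,
$N>m>2$ give $1/q(s)<m^{-2}+(mN)^{-2/3}<1$. The inequality $q(s)>1$ is
equivalent to $|x|<\delta$. Next, $\delta<d$, so Theorem \ref{thenv} allows us
to replace $230/\pi$ by $4\sqrt2/7$.

Now let $k$ be even. Then $E(0)=m^2u(0)^2$, and Lemma \ref{lemson} says that
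$M_k^\alpha(x,d)$ is largest at $x=0$. As $(\delta^2-x^2)/(d^2-x^2)$ is also
largest at $x=0$ for $|x|\le\delta$, we have
$\mathcal M_k^\alpha(\delta)=\delta\,u(0)^2$. The standard formulas for the
norm and the central value \cite[Sec.~4.7]{szego}, together with the
duplication formula, give
\[
u(0)^2=\frac N\pi\,G\left(\frac k2\right)G\left(\frac k2+\alpha\right),
\qquad G(z)=\frac{\Gamma(z+\frac12)}{\Gamma(z+1)} .
\]
It is known \cite{watson} that $G(z)<(z+\frac14)^{-1/2}$ for $z\ge0$. Since
$(k+\frac12)(k+2\alpha+\frac12)=m^2-\frac14$ and $m<N$, we obtain
\[
\left(\frac\pi2\,\mathcal M_k^\alpha(\delta)\right)^2
<\frac{N^2}{N^2-1}\cdot\frac{m^2-1}{m^2-\frac14}
<\frac{N^2}{N^2-\frac14}<1+\frac1{4(k+\alpha)^2}.
\]
Taking square roots gives the bound for even $k$.
\end{remark}

\end{document}
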